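\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rows}{\mathcal{R}}
\newcommand{\mv}{\vec{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Courant-sharpness of rectangles and boxes]{Courant-sharp Eigenvalues of Neumann Rectangles and Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Courant-sharp Neumann eigenvalues of every rectangle. We do the same for boxes in $\R^n$ under an arithmetic condition on the edges. The condition holds for the 2-rep-tile boxes of Band, Bersudsky and Fajman, and for every box in $\R^3$ whose squared edge lengths are not all commensurable. The difficulty lies in the multiple eigenvalues. We handle them by bounding the nodal count in terms of the lattice points of a Newton polygon, a bound which refines Courant's theorem on rectangles. Two slicing arguments then reduce boxes to rectangles. The method also gives the Courant-sharp Dirichlet eigenvalues of every rectangle.
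\end{abstract}

\maketitle

\section{Introduction}

Courant's theorem says that an eigenfunction of the $k$-th Laplacian eigenvalue has at most $k$ nodal domains \cite{Cou}. An eigenvalue for which this number is attained is called \emph{Courant-sharp}. Pleijel proved that a planar Dirichlet problem has finitely many such eigenvalues \cite{Ple}, and the Neumann counterpart is due to Polterovich \cite{Pol} and L\'ena \cite{Len}. The interest in listing them comes largely from the work of Helffer, Hoffmann-Ostenhof and Terracini, who identified their nodal partitions as the nodal minimal partitions \cite{HHT}. Many examples are collected in the survey of Bonnaillie-No\"el and Helffer \cite{BH}.

For a rectangle whose squared edge ratio is irrational, the spectrum is simple and the list is found by counting lattice points. See \cite{HHT} for the Dirichlet problem, and Beck and Lyons \cite{BL} for a nearly square Neumann example. For a rational squared ratio one has to control all linear combinations within eigenspaces of unbounded dimension. To our knowledge the Neumann list was known for two such rectangles. Helffer and Persson Sundqvist showed that for the square it is $\lambda_1,\lambda_2,\lambda_4,\lambda_5,\lambda_9$ \cite{HS}. Band, Bersudsky and Fajman showed that for the edge ratio $\sqrt2$ it is $\lambda_1,\lambda_2,\lambda_4,\lambda_6$ \cite{BBF}. They also treated the isosceles right triangle, and proved that only $\lambda_1,\lambda_2$ are Courant-sharp for the box in $\R^n$, $n\ge3$, with consecutive edge ratios $2^{1/n}$. Their proof uses the fact that these domains are 2-rep-tiles, which forces a whole eigenspace to vanish on a common hypersurface. For the Dirichlet problem the square is settled \cite{Ple,BeH}, and Bonnaillie-No\"el, Helffer and Hoffmann-Ostenhof left open whether rational squared ratios produce additional Courant-sharp eigenvalues \cite[Section 3]{BHH}.

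In this paper we solve the problem for all rectangles (Theorems \ref{thm:rect} and \ref{thm:dir}), and for a class of Neumann boxes in every dimension which contains those of \cite{BBF} (Theorem \ref{thm:box}). An eigenfunction of a rectangle is a polynomial in two cosines. We bound its nodal count by the lattice points of the polygon spanned by its frequencies, whereas Courant's theorem counts the lattice points of the ellipse on which the frequencies lie. Courant-sharpness forces the two counts to agree, and this is a Diophantine condition which can be solved completely. The use of real algebraic curves for improving Courant's bound is not new: Leydold applied it to spherical harmonics \cite{Ley}. We combine Harnack's inequality with Khovanskii's formula for the genus \cite{Kho}, and keep track of the points at infinity.

The rest of this section fixes the notation and states the results. Section \ref{sec:polygon} contains the polygon bound. Theorem \ref{thm:rect} is proved in Section \ref{sec:rect} and Theorem \ref{thm:box} in Section \ref{sec:box}. Appendix \ref{sec:reptile} specializes the latter to rep-tile boxes, and Appendix \ref{sec:dir} treats the Dirichlet problem.

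\subsection{Notations and preliminaries}

Consider a box with edges $l_1\ge\dots\ge l_n$, and put $a_j=\pi^2/l_j^2$, so that $a_1\le\dots\le a_n$. After rescaling the coordinates, its Laplacian becomes $-\sum_j a_j\partial_j^2$ on $(0,\pi)^n$. The boundary condition is Neumann unless stated otherwise. An orthogonal basis of eigenfunctions and the corresponding eigenvalues are
\[
\varphi_{\mv}(x)=\prod_{j=1}^n\cos(m_jx_j),\qquad \lambda_{\mv}=\sum_{j=1}^n a_jm_j^2,\qquad \mv\in\N_0^n .
\]
For an eigenvalue $\lambda$ we set
\[
\Q(\lambda)=\{\mv \mid \lambda_{\mv}<\lambda\},\qquad N(\lambda)=|\Q(\lambda)|+1 .
\]
For a real eigenfunction $u=\sum c_{\mv}\varphi_{\mv}$ of $\lambda$, let $S(u)=\{\mv\mid c_{\mv}\neq0\}$ be its set of frequencies and $\nu(u)$ its number of nodal domains. Courant's theorem is the inequality $\nu(u)\le N(\lambda)$. In case of equality $u$ and $\lambda$ are \emph{Courant-sharp}, and $N(\lambda)$ is a \emph{Courant-sharp position}.

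We use the bilinear form
\[
\E(f,g)=\int\Big(\sum_j a_j\,\partial_jf\,\partial_jg-\lambda fg\Big).
\]
If $u$ is an eigenfunction of $\lambda$, then $\E(u,g)=0$ for all $g\in H^1$. If $D$ is one of its nodal domains, then $u\one_D$ is Lipschitz and hence belongs to $H^1$.

\begin{defn}\label{def:main}
A vector $\mv\in\N_0^n$ is \emph{saturated} if $\lambda_{\mv}\le a_j(m_j+1)^2$ for all $j$.

The box is \emph{admissible} if for each $3\le r\le n$ at least one of the following holds.
\begin{enumerate}
\item The $\mathbb{Q}$-linear span of $a_1,\dots,a_r$ has dimension at least $r-1$.
\item The numbers $a_1,\dots,a_r$ can be divided into two non-empty groups whose $\mathbb{Q}$-linear spans intersect only in $0$.
\end{enumerate}
\end{defn}

\subsection{Main results}

\begin{thm}\label{thm:rect}
Consider any rectangle and let $\rho=(l_1/l_2)^2\ge1$. A positive integer $k$ is a Courant-sharp position of the Neumann Laplacian if and only if one of the following holds.
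\begin{enumerate}
\item $(k-1)^2\le\rho$.
\item $k=2m+2$, where $1\le m\le6$ and $m^2/3\le\rho\le2m+1$.
\item $k=9$ and $\rho\le5/4$.
\item $k=5$ and $\rho=1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:box}
Let $\lambda$ be a Neumann eigenvalue of a box in $\R^n$, $n\ge3$. Assume that the box is admissible, or that $\lambda<4a_3$, or that $\lambda$ has multiplicity at most two. Then $\lambda$ is Courant-sharp if and only if one of the following holds.
\begin{enumerate}
\item $\lambda=\lambda_{\mv}$ for a saturated $\mv$. Its position is then $\prod_j(m_j+1)$.
\item $a_1=a_2$ and $\lambda=4a_1\le a_3$. Its position is then $5$.
\end{enumerate}
Up to order, the non-zero entries of a saturated vector $\mv\ne0$ form one of the tuples
\begin{equation}\label{eq:list}
(m),\qquad (1,m)\ \text{with }m\le6,\qquad (2,2),\qquad(1,1,1),\qquad(1,1,2),\qquad(1,1,1,1).
\end{equation}
\end{thm}

\begin{thm}\label{thm:dir}
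Consider any rectangle and let $\rho=(l_1/l_2)^2\ge1$. A positive integer $k$ is a Courant-sharp position of the Dirichlet Laplacian if and only if one of the following holds.
\begin{enumerate}
\item $k^2-1\le3\rho$.
\item $k=4$ and $\rho\le5/3$.
\item $k=6$ and $8/5\le\rho\le7/3$.
\item $k=8$ and $\rho=3$.
\end{enumerate}
\end{thm}

The cases $\rho=1$ and $\rho=2$ of Theorem \ref{thm:rect} are the results of \cite{HS} and \cite{BBF}. A box in $\R^3$ is admissible unless $l_1^2,l_2^2,l_3^2$ are all commensurable. In every dimension, the $q$-rep-tile box with consecutive edge ratios $q^{1/n}$ is admissible whenever $q^{2/n}$ is not an integer, and the choice $q=2$ gives back the box theorem of \cite{BBF}. Theorem \ref{thm:dir} answers the question of \cite{BHH}: rational squared ratios add exactly one isolated case, namely $\lambda_8$ for the edge ratio $\sqrt3$.\footnote{For $k=6$, the list for irrational rectangles in the arXiv version of \cite{BH} has $5/3$ as the right endpoint. The count in Appendix \ref{sec:dir} gives $7/3$.}

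We expect the conclusion of Theorem \ref{thm:box} to hold for all boxes, but we do not prove this. What remains are the eigenvalues $\lambda\ge4a_3$ of multiplicity at least three on non-admissible boxes, such as the cube.

\section{Newton polygon structure of the rectangle eigenfunctions}\label{sec:polygon}

Let $n=2$, and put $s=\cos x_1$ and $t=\cos x_2$. An eigenfunction becomes a polynomial $\sum c_{i,j}T_i(s)T_j(t)$ on the square $(-1,1)^2$, where $T_i$ is the Chebyshev polynomial. Its frequencies lie on a quarter of an ellipse, so they form a set of the following kind.

\begin{defn}
A \emph{convex chain} is a set $S=\{(i_h,j_h)\}_{h=0}^{L}\subset\N_0^2$ with $i_0<\dots<i_L$ and $j_0>\dots>j_L$, such that the segments joining consecutive points have strictly decreasing slopes. These segments are the \emph{slanted edges}. Their lattice lengths are
\[
\ell_h=\gcd(i_h-i_{h-1},\,j_{h-1}-j_h),\qquad 1\le h\le L.
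\]
The \emph{polygon} $P=P(S)$ is the convex hull of the rectangles $[0,i_h]\times[0,j_h]$.
\end{defn}

A strictly convex function attains its maximum on $P$ only at vertices, and a vertex outside $S$ is coordinatewise dominated by a point of $S$. Hence, for $c_1,c_2>0$,
\begin{equation}\label{eq:inside}
c_1i^2+c_2j^2\le\mu\ \text{ on }S\quad\Longrightarrow\quad c_1i^2+c_2j^2<\mu\ \text{ on }P\setminus S .
\end{equation}

\begin{prop}\label{prop:polygon}
Let $S$ be a convex chain and let $p(s,t)=\sum_{h=0}^L F_h(s)G_h(t)$, where $F_h,G_h$ are non-zero real polynomials of degrees exactly $i_h,j_h$, without multiple roots. The number $\nu(p)$ of components of $(-1,1)^2\setminus\{p=0\}$ satisfies
\begin{equation}\label{eq:polygon}
\nu(p)\le1+\big|(P\cap\Z^2)\setminus S\big|-\sum_{h=1}^L\Big\lfloor\frac{\ell_h-1}{2}\Big\rfloor .
\end{equation}
If equality holds and $i_0\ge1$, then all the $F_h$ have a common root. If equality holds and $j_L\ge1$, then all the $G_h$ have a common root.
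\end{prop}

For $L=0$ the bound reads $\nu(p)\le(i_0+1)(j_0+1)$, and the proposition is clear. From now on $L\ge1$. Put $M=i_L$ and $K=j_0$, and let $I$ be the number of interior lattice points of $P$. The boundary of $P$ consists of two edges on the axes, of lengths $M$ and $K$, the slanted edges, a top edge of length $i_0$ and a right edge of length $j_L$. An edge of length zero is absent. Counting the lattice points on the boundary, we see that \eqref{eq:polygon} is the same as
\begin{equation}\label{eq:polygon2}
\nu(p)\le I+M+K+\Theta,\qquad \Theta:=i_0+j_L+\sum_{h=1}^L\Big\lfloor\frac{\ell_h}{2}\Big\rfloor .
\end{equation}

Let $X$ be the projective toric surface of $P$, with its standard complex conjugation, and let $\mathcal L$ be the line bundle of $P$. We recall the standard facts that we need \cite[Chapters 6, 9 and 10]{CLS}.
\begin{enumerate}
\item The chart of the vertex $(0,0)$ is $\C^2$, with coordinates $s,t$. Its complement, the part of $X$ \emph{at infinity}, consists of one projective line for each edge which is not on an axis. On the line of a slanted edge, away from its two torus-fixed points, $X$ is smooth and both $s$ and $t$ have poles.
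\item A polynomial with exponents in $P$ is a section of $\mathcal L$. Its restriction to the line of an edge is given by the terms with exponents on that edge.
\item The Euler characteristic $\chi(\mathcal L^{k})$, $k\in\Z$, is the Ehrhart polynomial of $P$. In particular $\chi(\mathcal O_X)=1$ and, by Pick's formula, $\chi(\mathcal L^{-1})=I$.
\end{enumerate}

Let $C\subset X$ be the zero divisor of the section $p$. Denote its irreducible components by $C_1,\dots,C_c$, their normalizations by $\tilde C_\alpha$, and the genus of $\tilde C_\alpha$ by $g_\alpha$. A component is \emph{real} if it is invariant under conjugation. We call it \emph{special} if it is real and has no real point on the line of any slanted edge. Let $c_0$ be the number of special components.

\begin{lem}\label{lem:curve}
The curve $C$ is reduced and has no component at infinity. Moreover:
\begin{enumerate}
\item Let $\delta=\sum_{z\in C}(\beta_z-1)$, where $\beta_z$ is the number of preimages of $z$ in $\bigsqcup\tilde C_\alpha$. Then $\sum_\alpha g_\alpha+\delta\le I+c-1$.
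\item We have $c_0\le\Theta$. If $c_0=\Theta$ and $i_0\ge1$, then the $F_h$ have a common root. If $c_0=\Theta$ and $j_L\ge1$, then the $G_h$ have a common root.
\end{enumerate}
\end{lem}

\begin{proof}
On the $h$-th slanted edge, $p$ has non-zero terms exactly at the two endpoints. Its restriction to the corresponding line therefore has $\ell_h$ simple zeros, none of them torus-fixed. If there is a top edge, the chart of the vertex $(0,K)$ is $\C^2$ with coordinates $s,1/t$. The restriction of $p$ to the line of this edge is a multiple of $F_0(s)$, so it has $i_0$ simple zeros, all in this chart. The right edge is similar. Thus $C$ has finitely many points at infinity and is smooth at each of them. Every component passes through such a point, because $\C^2$ contains no complete curve. Hence $C$ is reduced, and each of its points at infinity lies on exactly one component.

(1) The sequence $0\to\mathcal L^{-1}\to\mathcal O_X\to\mathcal O_C\to0$ gives $\chi(\mathcal O_C)=1-I$. The structure sheaf of the normalization has Euler characteristic $c-\sum g_\alpha$. Its quotient by $\mathcal O_C$ has finite support and length at least $\beta_z-1$ at $z$. Hence $c-\sum g_\alpha\ge1-I+\delta$.

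(2) Consider the following sets of points of $C$: the single points on the lines of the top and right edges, and the pairs of distinct conjugate points on the lines of slanted edges. There are at most $\Theta$ such sets. The points at infinity of a special component form a non-empty union of them, so $c_0\le\Theta$.

If $c_0=\Theta$, each of these sets is the entire part at infinity of a special component. If also $i_0\ge1$, some component has a single point at infinity, and it lies on the line of the top edge. The function $s$ is regular on this component, so it equals a constant $s_0$. Thus $p(s_0,t)\equiv0$. The $G_h$ have distinct degrees, and therefore $F_h(s_0)=0$ for all $h$. The case $j_L\ge1$ is symmetric.
\end{proof}

Each $C_\alpha$ corresponds to an irreducible factor of $p$ over $\C$. Let $d_\alpha\ge1$ be the degree of this factor in $s$ plus its degree in $t$, so that $\sum d_\alpha=M+K$. For a real component, let $b_\alpha$ be the number of connected components of
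\[
\{z\in\tilde C_\alpha(\R)\mid |s(z)|<1,\ |t(z)|<1\}.
\]
For a non-real component put $b_\alpha=0$.

\begin{lem}\label{lem:branches}
We have $b_\alpha\le g_\alpha+d_\alpha$, and the inequality is strict unless $C_\alpha$ is special.
\end{lem}

\begin{proof}
We may assume that $C_\alpha$ is real. By Harnack's inequality \cite[Section 3]{GH}, $\Gamma=\tilde C_\alpha(\R)$ is a disjoint union of at most $g_\alpha+1$ circles. Put $\Gamma_s=\{|s|<1\}\subset\Gamma$ and $\Gamma_t=\{|t|<1\}\subset\Gamma$. These sets, their union and their intersection consist of finitely many circles and open arcs. The Euler characteristic $\chi$ of such a set is its number of arcs.

At both ends of an arc of $\Gamma_s$ we have $|s|\to1$. So for small $\varepsilon>0$ each arc contains at least two solutions of $s=\pm(1-\varepsilon)$. It follows that $\chi(\Gamma_s)$ is at most the degree of the map $s$, which is the degree of the factor in $t$. (If $s$ is constant, both numbers are zero.) The same applies to $\Gamma_t$.

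Suppose that $\Gamma_s\cap\Gamma_t$ consists of $A$ arcs and $O$ circles, so that $b_\alpha=A+O$. Then
\[
A=\chi(\Gamma_s)+\chi(\Gamma_t)-\chi(\Gamma_s\cup\Gamma_t)\le d_\alpha-\chi(\Gamma_s\cup\Gamma_t).
\]
If $C_\alpha$ is not special, there is a point $z\in\Gamma$ at which both $s$ and $t$ have poles. In that case $z\notin\Gamma_s\cup\Gamma_t$ and $d_\alpha\ge2$.

If $A=0$, then $b_\alpha\le g_\alpha+1$, which gives both claims. If $A\ge1$, let $\Gamma_0$ be a circle containing one of the arcs. It is not among the $O$ circles, so $O\le g_\alpha$ and $b_\alpha\le g_\alpha+d_\alpha$. Suppose in addition that $C_\alpha$ is not special. If $z\in\Gamma_0$, then $\chi(\Gamma_s\cup\Gamma_t)\ge1$ and $A\le d_\alpha-1$. If $z\notin\Gamma_0$, then the circle through $z$ is also not among the $O$ circles, and $O\le g_\alpha-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:polygon}]
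Compactify the open square by one point, obtaining a sphere. The arcs counted by the numbers $b_\alpha$ become loops at the added point. Together with the circles they form an abstract graph with first Betti number $\sum b_\alpha$. The image $Y$ of this graph in the sphere results from at most $\delta$ identifications of two points, and each identification raises the first Betti number by at most one. By Euler's formula, the complement of $Y$ has at most $1+\sum b_\alpha+\delta$ components.

A zero of $p$ in the square which is not on $Y$ is a singular point of $C$. There are finitely many of those, and removing them does not change the number of components. Lemmata \ref{lem:branches} and \ref{lem:curve} now give
\[
\nu(p)\le1+\sum_\alpha g_\alpha+(M+K)-(c-c_0)+\delta\le I+M+K+c_0\le I+M+K+\Theta .
\]
This is \eqref{eq:polygon2}. Equality forces $c_0=\Theta$, and then Lemma \ref{lem:curve},(2) provides the common roots.
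\end{proof}

By \eqref{eq:inside}, the lattice points of $P(S(u))\setminus S(u)$ are exactly the points of $\Q(\lambda)$ which lie in $P(S(u))$. We obtain a lower bound on the nodal deficiency.

\begin{cor}\label{cor:deficiency}
An eigenfunction $u$ of a rectangle, with eigenvalue $\lambda$, satisfies
\[
N(\lambda)-\nu(u)\ge\big|\Q(\lambda)\setminus P(S(u))\big|+\sum_{h}\Big\lfloor\frac{\ell_h-1}{2}\Big\rfloor .
\]
\end{cor}

\section{Proof of Theorem \ref{thm:rect}}\label{sec:rect}

The following proposition rules out almost all eigenfunctions with more than one frequency. Its first part is geometric and its second part is arithmetic.

\begin{prop}\label{prop:rect}
Let $u$ be a Courant-sharp eigenfunction of a rectangle, with eigenvalue $\lambda$, and assume that $S=S(u)$ has at least two elements.
\begin{enumerate}
\item We have $\Q(\lambda)\subset P(S)$ and $\ell_h\le2$ for all $h$. The endpoints of the chain $S$ are $(0,K)$ and $(M,0)$, where $M\ge K\ge1$.
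\item Either $K=1$ or $M=K=2$.
\end{enumerate}
\end{prop}

\subsection{Proving Proposition \ref{prop:rect},(1)}

The next lemma holds in every dimension. It is a version, for part of an eigenspace, of the multiplicity argument in \cite[Appendix B]{BBF}; see also \cite{AHH}.

\begin{lem}\label{lem:hyperplane}
Let $u$ be an eigenfunction of a box, with eigenvalue $\lambda$. Assume that all $\varphi_{\mv}$ with $\mv\in S(u)$ vanish on a hyperplane $x_j=\xi$, where $0<\xi<\pi$. Then $\nu(u)\le N(\lambda)-|S(u)|+1$.
\end{lem}

\begin{proof}
Let $H=\{x_j<\xi\}$. Let $V$ be spanned by the functions $u\one_D$, where $D$ runs over the nodal domains. Let $W\subset H^1$ be spanned by the functions $\varphi_{\mv}\one_H$, $\mv\in S(u)$. By analyticity $V\cap W=\R\,u\one_H$, so
\[
\dim(V+W)=\nu(u)+|S(u)|-1.
\]
Any two of the spanning functions have the form $w\one_A$ and $w'\one_{A'}$, where $w,w'$ are eigenfunctions of $\lambda$ and $A,A'$ are disjoint or nested. If $A'\subset A$, then $\E(w\one_A,w'\one_{A'})=\E(w,w'\one_{A'})=0$. Hence $\E$ vanishes on $V+W$.

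It follows that if $f\in V+W$ is orthogonal to all $\varphi_{\mv}$ with $\mv\in\Q(\lambda)$, then $f$ lies in the eigenspace of $\lambda$. It is a multiple of $u$ on a nodal domain outside $H$, and hence everywhere. Therefore $\dim(V+W)\le|\Q(\lambda)|+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rect},(1)]
The first two claims follow from Corollary \ref{cor:deficiency}. The right-hand side of \eqref{eq:polygon} is at most $N(\lambda)$, so \eqref{eq:polygon} is an equality. If $i_0\ge1$, the polynomials $T_{i_h}$ have a common root, which necessarily lies in $(-1,1)$. Lemma \ref{lem:hyperplane} then gives $\nu(u)<N(\lambda)$. Thus $i_0=0$, and likewise $j_L=0$. Finally, $a_1M^2=a_2K^2$ gives $M\ge K$.
\end{proof}

\subsection{Proving Proposition \ref{prop:rect},(2)}

We compare the polygon with the ellipse row by row, starting from the top. For $0\le r\le K$, the ellipse meets the line $j=K-r$ at
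\[
i=w(r):=\kappa\,\omega(r),\qquad\text{where}\quad \kappa=M/K\ge1,\quad\omega(r)=\sqrt{r(2K-r)} .
\]
Let $\rows$ be the set of integers $r$ with $(w(r),K-r)\in S$. It contains $0$ and $K$. The slanted edges form the graph of the piecewise linear function $\hat w$ which interpolates $w$ at $\rows$. For integers $r$ we have three rules.
\begin{enumerate}
\item[(R1)] The open interval $(\hat w(r),w(r))$ contains no integer.
\item[(R2)] If $r,r+1\notin\rows$, then $[\hat w(r),w(r))$ and $[\hat w(r+1),w(r+1))$ do not both contain an integer.
\item[(R3)] If $r\in\rows$, then $\omega(r)$ is an integer.
\end{enumerate}
Rule (R1) is the inclusion $\Q(\lambda)\subset P$. Given (R1), a failure of (R2) would put two lattice points in the interior of one slanted edge, contrary to $\ell_h\le2$. In (R3), $\omega(r)$ is rational and its square is an integer.

\begin{lem}\label{lem:square}
If $K\ge3$, then $\kappa$ is an integer and $2K-1=\mu^2$ for an odd integer $\mu\ge3$.
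\end{lem}

\begin{proof}
If $1\in\rows$, then $\mu=\omega(1)$ is an integer by (R3), and it is coprime to $K$. As $w(1)=M\mu/K$ is an integer, $K$ divides $M$.

Otherwise, let $q\ge2$ be the smallest positive element of $\rows$, and let $e$ be the largest integer smaller than $w(1)$. Since $w(1)\ge\sqrt5$, we have $e\ge2$. By (R1),
\[
e\le\hat w(1)=\frac{w(q)}{q}<\frac{w(1)}{\sqrt q}\le\frac{e+1}{\sqrt q}.
\]
This forces $q=e=2$ and $4\le w(2)<3\sqrt2$, so $w(2)=4$. By (R3), $\omega(2)=2\sqrt{K-1}$ is an integer, and it is at most $4$. Hence $K=5$ and $\kappa=1$, and the claim holds with $\mu=3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rect},(2)]
If $K=2$, then $1\notin\rows$ by (R3). The interval in (R1) for $r=1$ is $(M/2,\sqrt3M/2)$. It is longer than one when $M\ge3$, so $M=2$.

Assume that $K\ge3$, and take $\mu$ from Lemma \ref{lem:square}. In particular $K\ge5$. We have
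\[
\omega(2)^2=2(\mu^2-1),\qquad\omega(3)^2=3(\mu^2-2),\qquad\omega(4)^2=4(\mu^2-3).
\]
The second number is not a square because $3\nmid\mu^2-2$. The third is not a square because $(\mu-1)^2<\mu^2-3<\mu^2$. So $3,4\notin\rows$. By concavity, $\hat w$ is bounded on $[2,5]$ by the chord of $w$ over $[2,5]$. If $2\notin\rows$, the same holds for the interval $[1,5]$.

The function $\omega(r)-\sqrt{2Kr}$ is concave, since
\[
-\omega''(r)=K^2\omega(r)^{-3}\ge\tfrac14\sqrt{2K}\,r^{-3/2}.
\]
So the gap between $\omega$ and any of its chords is at least the corresponding gap for $\sqrt{2Kr}$. This gives
\begin{align*}
w(3)-\hat w(3)&\ge\sqrt{2K}\Big(\sqrt3-\frac{2\sqrt2+\sqrt5}{3}\Big)>\frac{\mu}{23}&&\text{in all cases},\\
w(3)-\hat w(3)&\ge\sqrt{2K}\Big(\sqrt3-\frac{1+\sqrt5}{2}\Big)>\frac{\mu}{9}&&\text{if }2\notin\rows .
\end{align*}
By (R1) the left-hand side is at most one. Thus $\mu\le21$, and $\mu\le7$ unless $2(\mu^2-1)$ is a square. For $\mu=9,11,\dots,21$ the latter number equals $160$, $240$, $336$, $448$, $576$, $720$, $880$, and only $576$ is a square. Four values of $\mu$ remain. Recall that $\kappa$ is an integer.
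\begin{enumerate}
\item $\mu=17$. Here $\hat w(3)\le\frac{\kappa}{3}(48+\sqrt{1425})<29\kappa<\sqrt{861}\,\kappa=w(3)$, contrary to (R1).
\item $\mu=7$. Here $2\notin\rows$, $\omega(1)=7$ and $\omega(5)=15$. Hence
\[
\hat w(3)\le11\kappa<\sqrt{141}\,\kappa=w(3),\qquad \hat w(4)\le13\kappa<\sqrt{184}\,\kappa=w(4),
\]
contrary to (R2).
\item $\mu=5$. Here $2\notin\rows$ and $\hat w(3)\le\frac{\kappa}{2}(5+\sqrt{105})<8\kappa<\sqrt{69}\,\kappa=w(3)$, contrary to (R1).
\item $\mu=3$. Here $\omega(2)=4$ and $\omega(5)=5$, so
\[
\hat w(3)\le\tfrac{13}{3}\kappa<\sqrt{21}\,\kappa=w(3),\qquad \hat w(4)\le\tfrac{14}{3}\kappa<\sqrt{24}\,\kappa=w(4).
\]
The interval $(\frac{13}{3}\kappa,\sqrt{21}\,\kappa)$ is longer than one for $\kappa\ge5$, and contains the integer $9\kappa/2$ for $\kappa=2,4$. These values contradict (R1), while $\kappa=3$ contradicts (R2). If $\kappa=1$, the rectangle is a square, $\lambda=25a_1$ and $N(\lambda)=23$. All frequencies have $i+j$ odd, so $u(\pi-x_1,\pi-x_2)=-u(x_1,x_2)$. Hence $\nu(u)$ is even and cannot equal $23$.
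\end{enumerate}
Thus $K\ge3$ is impossible.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:rect}}

Eigenfunctions with a single frequency are handled, in any dimension, by the lattice comparison used in \cite[Section 4]{BBF}.

\begin{lem}\label{lem:product}
The eigenfunction $\varphi_{\mv}$ is Courant-sharp if and only if $\mv$ is saturated. The non-zero entries of a saturated $\mv\neq0$ form one of the tuples in \eqref{eq:list}.
\end{lem}

\begin{proof}
The nodal count $\prod_j(m_j+1)$ is the size of the block $\prod_j\{0,\dots,m_j\}$. All points of the block other than $\mv$ lie in $\Q(\lambda_{\mv})$. So $\varphi_{\mv}$ is Courant-sharp exactly when $\Q(\lambda_{\mv})$ has no point outside the block. The coordinatewise minimal points outside the block are $(m_j+1)\vec e_j$, which proves the first claim. For a saturated $\mv\ne0$ we get
\[
\sum_j\Big(\frac{m_j}{m_j+1}\Big)^2\le\sum_j\frac{a_jm_j^2}{\lambda_{\mv}}=1 .
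\]
The left-hand side increases with each entry. It exceeds one for $(1,7)$, $(2,3)$, $(1,1,3)$ and $(1,2,2)$, and equals one for $(1,1,1,1)$. This leaves the tuples in \eqref{eq:list}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Since $\rho=a_2/a_1$, the vector $(m_1,m_2)$ is saturated if and only if
\[
m_1^2\le(2m_2+1)\rho\qquad\text{and}\qquad m_2^2\,\rho\le2m_1+1 .
\]
For $m_2=0$ this is case (1). For $m_2=1$ it is case (2), apart from the vector $(0,1)$, whose position $2$ is already in case (1). For $m_2\ge2$ the second inequality gives $m_1\ge2$, so the vector is $(2,2)$ by \eqref{eq:list}. This is case (3).

Now consider a Courant-sharp eigenfunction with several frequencies, and apply Proposition \ref{prop:rect}. If $K=1$, then $\rho=M^2$ and the eigenvalue is that of the saturated vector $(M,0)$, which is already listed. If $M=K=2$, then $\rho=1$ and the position is $5$. This position is indeed Courant-sharp, because
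\begin{equation}\label{eq:five}
\cos2x_1+\cos2x_2=2\cos(x_1+x_2)\cos(x_1-x_2)
\end{equation}
has five nodal domains.
\end{proof}

\section{Proof of Theorem \ref{thm:box}}\label{sec:box}

We begin with two lemmata which bound the nodal count of an eigenfunction by that of its slices. The first removes a variable in which only the frequencies $0$ and $1$ occur. Its proof rests on Picone's identity.

\begin{lem}\label{lem:degree_one}
Let $y$ be one of the coordinates and let $x$ denote the others. If $u=v_0(x)+v_1(x)\cos y$ is an eigenfunction and $v_0\not\equiv0$, then $\nu(u)\le\nu(v_0)$.
\end{lem}

\begin{proof}
On the hyperplane $y=\pi/2$ we have $u=v_0$. So it suffices to show that every nodal domain $D$ of $u$ meets this hyperplane. Assume that $D$ does not, and that $u>0$ on $D$. If $(x,y)\in D$ and $v_0(x)>0$, then $u$, being monotone in $y$, is positive on the segment from $(x,y)$ to $(x,\pi/2)$. This is excluded, so $v_0\le0$ on $D$. In other words,
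\[
0<u\le w\ \text{ on }D,\qquad\text{where } w=v_1(x)\cos y .
\]
The function $f=(u^2/w)\one_D$ is then continuous and has a bounded gradient on $D$, so it is Lipschitz. Both $u$ and $w$ belong to the same eigenspace. Therefore
\[
0=\E(u,u\one_D)-\E(w,f)=\int_D\sum_ja_j\Big(\partial_ju-\frac uw\,\partial_jw\Big)^2 .
\]
Hence $u$ is a constant multiple of $w$ on $D$, and by analyticity everywhere. This contradicts $v_0\not\equiv0$.
\end{proof}

Next, fix a non-empty proper subset $J\subset\{1,\dots,n\}$. Let $x$ denote the coordinates in $J$ and $y$ the others, and split $\mv=(m',m'')$ and $\lambda_{\mv}=\lambda'_{m'}+\lambda''_{m''}$ accordingly. An eigenfunction $u$ of $\lambda$ takes the form
\[
u(x,y)=\sum_{m'\in S'}\varphi_{m'}(x)\,v_{m'}(y).
\]
Here $S'$ is the projection of $S(u)$, and $v_{m'}$ is an eigenfunction of the $y$-box with eigenvalue $\lambda-\lambda'_{m'}$. We call $y$ \emph{generic} if none of the $v_{m'}$ vanishes there. The second lemma concerns the situation where
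\begin{equation}\label{eq:slice}
\sum_{j\in J}b_jm_j^2\ \text{ is constant on }S(u),\ \text{ for some numbers }b_j>0 .
\end{equation}
Its proof uses the familiar principle that no nodal domain can be created under a continuous deformation of eigenfunctions (compare \cite[Proposition 7.1]{DGM} and \cite{MMS}).

\begin{lem}\label{lem:slice}
Assume \eqref{eq:slice}, and assume that $\nu(u(\cdot,y))\le B$ for all generic $y$. Then $\nu(u)\le B\,\nu(v_{m'})$ for every $m'\in S'$.
\end{lem}

\begin{proof}
By \eqref{eq:slice}, all slices $u(\cdot,y)$ lie in one eigenspace of $-\sum_{j\in J}b_j\partial_j^2$. Let $\Omega$ be a nodal domain of a slice and put $f=u(\cdot,y)\one_\Omega$. For a suitable $\gamma>2$, the eigenvalue equation and the inequalities of H\"older and Sobolev give
\[
\|f\|_{H^1}^2\le C_1\|f\|_2^2\le C_1|\Omega|^{1-2/\gamma}\|f\|_\gamma^2\le C_2|\Omega|^{1-2/\gamma}\|f\|_{H^1}^2 .
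\]
So $|\Omega|\ge\eta$, with $\eta>0$ independent of $y$ and $\Omega$.

Let $G$ be a nodal domain of $v_{m'}$, and let $D$ be a component of $\{u\ne0\}$ in $(0,\pi)^J\times G$. Each slice $D_y$ is a union of nodal domains of $u(\cdot,y)$. The set of $y\in G$ with $D_y\neq\emptyset$ is open, and we show that it is closed in $G$. Let $y_k\to y\in G$ with $D_{y_k}\ne\emptyset$. The points which lie in infinitely many $D_{y_k}$ form a set of measure at least $\eta$. Since $u(\cdot,y)\not\equiv0$, one of these points $x$ satisfies $u(x,y)\ne0$. A small ball around $(x,y)$ is free of zeros and meets $D$, so $x\in D_y$.

Thus $D$ meets every slice over $G$. Looking at one generic slice, we see that there are at most $B$ such components over $G$. Every nodal domain of $u$ contains such a component for some $G$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:box}
Let $u$ be a Courant-sharp eigenfunction which depends on all the coordinates and has eigenvalue $\lambda>a_n$. Assume that \eqref{eq:slice} holds for a non-empty proper subset $J$, and that either $|J|=2$ or $b_j=a_j$ for all $j\in J$. Then $|S(u)|=1$.
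\end{prop}

\begin{proof}
Let $\mu'$ be the maximum of $\lambda'_{m'}$ on $S'$, and put $\mu''=\lambda-\mu'$. Let $n'$ and $d'$ be the numbers of vectors $m'\in\N_0^J$ with $\lambda'_{m'}<\mu'$ and with $\lambda'_{m'}=\mu'$, respectively. Define $n''$ and $d''$ in the same way from $\mu''$. We have $d',d''\ge1$, and $n'\ge1$ because $u$ depends on $x$. Finally, let $e$ be the number of $m'\in S'$ with $\lambda'_{m'}<\mu'$.

A generic slice has at most $n'+1-e$ nodal domains. Indeed, if $b_j=a_j$ on $J$, then $e=0$ and this is Courant's theorem. If $|J|=2$, then $S'$ is a convex chain by \eqref{eq:slice}. By \eqref{eq:inside}, the set $P(S')\setminus S'$ has at most $n'-e$ lattice points, and Proposition \ref{prop:polygon} gives the claim.

Apply Lemma \ref{lem:slice} with a vector $m'$ attaining the maximum $\mu'$. Courant's theorem gives $\nu(v_{m'})\le n''+1$, so
\begin{equation}\label{eq:upper}
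|\Q(\lambda)|+1=\nu(u)\le(n'+1-e)(n''+1).
\end{equation}
The set $\Q(\lambda)$ contains the $n'$ vectors $(m',0)$ with $\lambda'_{m'}<\mu'$, and also $\vec e_j$ for $j\notin J$. So \eqref{eq:upper} forces $n''\ge1$. The set $\Q(\lambda)$ also contains all $(m',m'')$ with $\lambda'_{m'}\le\mu'$ and $\lambda''_{m''}\le\mu''$ for which at least one inequality is strict. Hence
\[
|\Q(\lambda)|\ge n'n''+n'd''+d'n''.
\]
Comparing with \eqref{eq:upper}, we get $e=0$ and $d'=d''=1$. These equalities leave only one possible element of $S(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
Lemma \ref{lem:product} gives the list \eqref{eq:list} and shows that the eigenvalues in (1) are Courant-sharp. In case (2) we have $\Q(\lambda)=\{0,\vec e_1,\vec e_2,\vec e_1+\vec e_2\}$, so the eigenfunction \eqref{eq:five} is Courant-sharp.

Conversely, let $\lambda$ be Courant-sharp. Among its Courant-sharp eigenfunctions choose $u$ for which $S=S(u)$ has the fewest elements. If $|S|=1$ we are in case (1), so assume $|S|\ge2$. Let $r$ be the number of indices $j$ with $4a_j\le\lambda$.

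For $j>r$, the entry $m_j$ takes only the values $0$ and $1$ on $S$. It cannot take both, since Lemma \ref{lem:degree_one} would give a Courant-sharp eigenfunction $v_0$ with fewer frequencies. It cannot be identically $1$, by Lemma \ref{lem:hyperplane} with $\xi=\pi/2$. So $u$ does not depend on $x_j$ for $j>r$.

Whenever $u$ does not depend on a coordinate $x_j$, Courant's theorem in the remaining coordinates gives
\[
\nu(u)\le1+|\{\mv\in\Q(\lambda)\mid m_j=0\}|.
\]
Courant-sharpness then implies $\vec e_j\notin\Q(\lambda)$, that is, $a_j\ge\lambda$. We conclude that $a_j\ge\lambda$ for $j>r$, that $u$ depends on each of $x_1,\dots,x_r$, and that $u$ is Courant-sharp on the $r$-dimensional box of these coordinates. Since $|S|\ge2$, we have $r\ge2$.

If $r=2$, apply Proposition \ref{prop:rect}. The alternative $K=1$ would give $\lambda=a_2$, contrary to $4a_2\le\lambda$. Hence $M=K=2$, and we are in case (2).

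If $r\ge3$, then $\lambda\ge4a_3$, so the box is admissible or $|S|=2$. We verify the assumption of Proposition \ref{prop:box} on the $r$-dimensional box. For $\mv,\vec k\in S$, the integer vector $z=(m_j^2-k_j^2)_{j=1}^r$ satisfies $\sum a_jz_j=0$.
\begin{enumerate}
\item[(a)] Suppose that $|S|=2$, or that condition (1) of Definition \ref{def:main} holds. Then all these vectors are multiples of one vector $z\ne0$. Choose indices with $z_i>0>z_j$. Then \eqref{eq:slice} holds with $J=\{i,j\}$, $b_i=-z_j$ and $b_j=z_i$.
\item[(b)] Suppose that condition (2) of Definition \ref{def:main} holds, and let $J$ index one of the two groups. The number $\sum_{j\in J}a_jz_j$ lies in both spans, so it vanishes. Then \eqref{eq:slice} holds with $b_j=a_j$.
\end{enumerate}
In both cases Proposition \ref{prop:box} gives $|S|=1$, a contradiction.
\end{proof}

\appendix

\section{Rep-tile boxes}\label{sec:reptile}

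Let $q\ge2$ be an integer. The box with $l_j/l_{j+1}=q^{1/n}$ is a $q$-rep-tile: cutting its longest edge into $q$ equal parts produces $q$ boxes similar to it. For $n=2$ its Courant-sharp positions are given by Theorem \ref{thm:rect} with $\rho=q$. In higher dimensions we have the following result, which covers all square-free $q$.

\begin{cor}
Let $n\ge3$, and assume that $\theta=q^{2/n}$ is not an integer. The Courant-sharp positions of this box are the numbers $k$ with $(k-1)^2\le\theta$, and the numbers $2m+2$ with
\[
1\le m\le6,\qquad \theta\le2m+1,\qquad m^2\le\min\{3\theta,\ \theta^2-\theta\}.
\]
\end{cor}

\begin{proof}
Normalize $a_j=\theta^{j-1}$. The number $\theta$ is irrational. Let $d\ge2$ be the smallest positive integer with $\theta^d\in\mathbb{Q}$. All conjugates of $\theta$ have modulus $\theta$. So if $\theta$ has degree $d_0\le d$, the constant term of its minimal polynomial is $\pm\theta^{d_0}$, and hence $d_0=d$. Thus $1,\theta,\dots,\theta^{d-1}$ are independent over $\mathbb{Q}$. Dividing $a_1,\dots,a_r$ into the rational and the irrational ones shows that the box is admissible. As $a_1\ne a_2$, it remains to list the saturated vectors.

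The $a_j$ are strictly increasing, so the non-zero entries of a saturated $\mv$ come first. The vector $(m,0,\dots,0)$ is saturated when $m^2\le\theta$. A vector with two non-zero entries is saturated when $(m_1,m_2)$ is saturated for the rectangle with $\rho=\theta$, and in addition $\lambda_{\mv}\le\theta^2$. For $(m,1)$ this gives the stated conditions. For $(2,2)$ it gives the incompatible conditions $\theta\le5/4$ and $4+4\theta\le\theta^2$.

Suppose that there are at least three non-zero entries, and use \eqref{eq:list}. If $m_1=2$, then $m_2=1$ and $4+\theta+\theta^2\le4\theta$, which is false. If $m_1=1$, then $1+\theta+\theta^2\le\lambda_{\mv}\le4$, so $\theta<1.31$. Then $n\ge5$ and $a_5=\theta^4<3<\lambda_{\mv}$. This forces five non-zero entries, contrary to \eqref{eq:list}.
\end{proof}

For $q=2$ we have $\theta^2-\theta<1$, so only $\lambda_1,\lambda_2$ are Courant-sharp, as found in \cite{BBF}. For $q=n=3$, for example, the list is $\lambda_1,\lambda_2,\lambda_4$.

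\section{The Dirichlet problem}\label{sec:dir}

Normalize $a_1=1$ and $a_2=\rho$. The Dirichlet eigenfunctions are spanned by $\sin(ix_1)\sin(jx_2)$ with $i,j\ge1$, and the eigenvalues are $i^2+\rho j^2$. The symbols $\Q$, $N$ and $S$ now refer to this basis. We use two further known results. The Courant-sharp positions of the Dirichlet square are $1,2,4$ \cite{Ple,BeH}. By the Faber--Krahn inequality, each nodal domain has area at least $\pi\mathbf j^2/\lambda$, where $\mathbf j=2.4048\ldots$ is the first zero of the Bessel function $J_0$ (see \cite{Ple}). The rectangle has area $\pi^2/\sqrt\rho$, so
\begin{equation}\label{eq:FK}
\nu(u)<0.544\,\lambda/\sqrt\rho .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
As in Lemma \ref{lem:product}, the product with frequency $(i,j)$ is Courant-sharp exactly when neither $(i+1,1)$ nor $(1,j+1)$ has a smaller eigenvalue. This means
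\[
(j^2-1)\rho\le2i+1\qquad\text{and}\qquad i^2-1\le(2j+1)\rho .
\]
For $j=1$ we get case (1). For $j=2$ we get $i\le4$, which gives the position $2$ and cases (2)--(4). For $j\ge3$ the first inequality gives $i\ge4$. Then $(i^2-1)(j^2-1)>(2i+1)(2j+1)$, so there is no solution. Thus the products account for exactly the stated list.

Let $u$ be Courant-sharp with $|S|\ge2$. Then $u=\sin x_1\sin x_2\,p(s,t)$, where $p=\sum c_{i,j}U_{i-1}(s)U_{j-1}(t)$ and $U_i$ is the Chebyshev polynomial of the second kind. Proposition \ref{prop:polygon} applies to $p$ and the chain $S-(1,1)$, and Lemma \ref{lem:hyperplane} holds with $H^1_0$ in place of $H^1$. The proof of Proposition \ref{prop:rect},(1) therefore shows that the endpoints of $S$ are $(1,K)$ and $(M,1)$, where $M\ge K\ge2$, and that
\begin{equation}\label{eq:dir_polygon}
\Q(\lambda)\subset(1,1)+P\big(S-(1,1)\big).
\end{equation}
The two endpoints determine the rectangle and the eigenvalue:
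\[
\rho=\frac{M^2-1}{K^2-1},\qquad\lambda=\frac{M^2K^2-1}{K^2-1}.
\]
If $K=2$, the product with frequency $(M,1)$ is Courant-sharp, so $\lambda$ is already listed. If $M=K$, the rectangle is a square. We may thus assume $M>K\ge3$.

For $1\le j<K$, the $j$-th row of $\Q(\lambda)$ has $\lceil w_j\rceil-1$ points, where
\[
w_j^2=1+(M^2-1)\frac{K^2-j^2}{K^2-1}\ge M^2\,\frac{K^2-j^2}{K^2-1}.
\]
Put $\sigma_K=\sum_{j=1}^{K-1}\sqrt{(K^2-j^2)/(K^2-1)}$ and $\tau_K=0.544\,K^3/(K^2-1)$. Together with \eqref{eq:FK} we obtain
\begin{equation}\label{eq:dir_two_sided}
M\sigma_K-K+2\le N(\lambda)<\frac{0.544\,M^2K^2}{\sqrt{(M^2-1)(K^2-1)}}\le M\tau_K .
\end{equation}
In particular $M(\sigma_K-\tau_K)<K-2$. We distinguish three cases.
\begin{enumerate}
\item[(a)] $K\ge5$. For $K=5,6,7$ the difference $\sigma_K-\tau_K$ exceeds $0.53$, $0.79$ and $1.05$, respectively. For $K\ge8$, comparison with an integral gives $\sigma_K\ge\frac\pi4K-1$, so the difference exceeds $0.232K-1$. In all these cases $(K+1)(\sigma_K-\tau_K)>K-2$, a contradiction.
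\item[(b)] $K=4$. Here $\sigma_4-\tau_4>0.25$, so $M$ is $5$, $6$ or $7$. Counting the rows gives $N(\lambda)=12$, $15$ and $17$, respectively. Each exceeds $M\tau_4$, since $\tau_4<2.33$.
\item[(c)] $K=3$. For $M\ge19$, \eqref{eq:dir_two_sided} gives $1.79M-1<1.734M$, which is false. For $4\le M\le18$, the number $w_2^2=(5M^2+3)/8$ is the square of an integer only when $M=5$. So for $M\ne5$ we have $S=\{(1,3),(M,1)\}$, and by \eqref{eq:dir_polygon} the interval $(\frac{M+1}{2},w_2)$ contains no integer. But it contains $3$ when $M=4$, and it is longer than one when $M\ge6$.
\end{enumerate}
Only $(M,K)=(5,3)$ is left. Then $\rho=3$ and $\lambda=28$, which is the eigenvalue of the product with frequency $(4,2)$. This is case (4) of the theorem.
\end{proof}

\end{document}
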